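\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\BH}{{\bf B}_{\mathcal{H}}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\wid}{\operatorname{wid}}

\title[]{On the growth of removal functions in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to polynomial changes, the bound in the induced removal lemma for every hereditary property of $k$-uniform hypergraphs whose weak regular partitions have polynomial size. When finitely many hypergraphs are forbidden, the bound is at most a $(k-2)$-fold exponential in a power of $1/\e$, and this height is attained for every $k\geq 3$. So, in contrast with graphs, polynomial regularity does not give polynomial removal. We also obtain a $(k+2)$-fold exponential bound when the regular partitions have exponential size.
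\end{abstract}

\maketitle

\section{Introduction}

This paper determines what small regular partitions yield in one of their main applications, the induced removal lemma. We call $k$-uniform hypergraphs \emph{$k$-graphs}, and fix $k\geq 3$ throughout.

By a \emph{hereditary $k$-graph property} we mean an isomorphism-closed class $\calH$ of finite $k$-graphs which has arbitrarily large members and is preserved by deleting vertices. It is \emph{finitely defined} if it is obtained by forbidding finitely many induced sub-$k$-graphs. Let $M_{\calH}(\e)$ be the least number of parts that suffices for a weak $\e$-regular partition of every large member of $\calH$. Following work on $3$-graphs by Terry \cite{T} and by Gishboliner, Shapira and Wigderson \cite{GSW}, Sheats and Terry found all the possible growth rates.

\begin{theorem}[Sheats--Terry \cite{ST}]
As $\e\to 0$, the function $M_{\calH}(\e)$ is eventually constant, or is $\e^{-\Theta(1)}$, or is $2^{\e^{-\Theta(1)}}$, or is a tower of height $\e^{-\Theta(1)}$.
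\end{theorem}

We call these the \emph{constant}, \emph{polynomial}, \emph{exponential} and \emph{tower classes}. Our subject is a second growth function. Two $k$-graphs on the same vertex set $V$ are \emph{$\e$-close} if they disagree on at most $\e|V|^k$ ordered $k$-tuples. A $k$-graph is \emph{$\e$-far} from $\calH$ if it is $\e$-close to no member of $\calH$. A \emph{$q$-sample} of $G$ is the sub-$k$-graph induced by $q$ independent, uniformly random vertices.

\begin{definition}
The \emph{removal function} $R_{\calH}(\e)$ is the least $q\geq 1$ such that, for every sufficiently large $G$ which is $\e$-far from $\calH$, a $q$-sample of $G$ lies in $\calH$ with probability at most $1/3$.
\end{definition}

R\"odl and Schacht \cite{RS} proved that $R_{\calH}(\e)$ is finite, using the full hypergraph regularity method. It measures the cost of testing $\calH$ with one-sided error. For finitely defined $\calH$ it is polynomially equivalent to $1/\delta$, where $\delta$ is the density of forbidden copies guaranteed by the induced removal lemma. Deciding when it is polynomial is a central problem of property testing; see \cite{GSsurvey}.

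For graphs, small partitions give small removal functions. Building on Alon, Fischer and Newman \cite{AFN}, Gishboliner and Shapira \cite{GS} proved that a finitely defined graph property of bounded VC-dimension has a polynomial removal function. This covers every finitely defined graph property outside the tower class \cite{T}. For $k\geq 3$, the properties with a polynomial removal function are known when a single $k$-graph is forbidden \cite{AS,GT}, but we know of no counterpart to \cite{GS}. The closest negative result is a recent counterexample to polynomial removal for binary matrices whose rows and columns are ordered \cite{OAI}.

Our first theorem identifies the removal function of every property in the two lowest classes. A \emph{$Q$-blowup} of a $k$-graph $F$ is obtained by replacing each vertex with a class of $Q$ vertices, so that a $k$-set meeting $k$ different classes is an edge exactly when the corresponding $k$-set is an edge of $F$. The other $k$-sets are unconstrained. As in \cite{ST}, $\BH$ denotes the class of $k$-graphs which have a $Q$-blowup in $\calH$ for every $Q$.

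\begin{definition}
The \emph{blowup threshold} $B_{\calH}(m)$ is the least $Q\geq 1$ such that every $k$-graph with at most $m$ vertices and a $Q$-blowup in $\calH$ belongs to $\BH$.
\end{definition}

This is finite, because only finitely many $k$-graphs are involved.

\begin{theorem}\label{thm:formula}
For every hereditary $k$-graph property $\calH$ there is $C>0$ such that the following hold for all sufficiently small $\e>0$.
\begin{enumerate}
\item $R_{\calH}(\e)\geq B_{\calH}(\e^{-1/k})^{1/2}$.
\item If $\calH$ is in the constant or polynomial class, then
$$R_{\calH}(\e)\leq \big(\e^{-1}B_{\calH}(\e^{-C})\big)^C.$$
\item If $\calH$ is in the exponential class, then $R_{\calH}(\e)\leq 2^{(mB_{\calH}(m))^C}$, where $m=2^{\e^{-C}}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:easy}
A property in the constant or polynomial class has a polynomial removal function if and only if it has a polynomial blowup threshold.
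\end{corollary}

For example, fix a symmetric semi-algebraic relation $\Phi\subseteq(\mathbb{R}^D)^k$. Let $\calH$ consist of the $k$-graphs whose vertices can be mapped to $\mathbb{R}^D$ so that the edges are exactly the $k$-sets sent into $\Phi$. This class has bounded VC-dimension, and repeating points shows $B_{\calH}\equiv 1$. So $R_{\calH}$ is polynomial. For graphs this was a conjecture of Alon, proved in \cite{GS}.

Our second theorem says how large the removal function of a finitely defined property can be. Put $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. Stability is recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
For every finitely defined hereditary $k$-graph property $\calH$ there is $C>0$ such that the following hold for all sufficiently small $\e>0$.
\begin{enumerate}
\item If $\calH$ is in the constant class, or if $\BH$ is stable, then $R_{\calH}(\e)\leq \e^{-C}$.
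\item If $\calH$ is in the polynomial class, then $R_{\calH}(\e)\leq \exp_{k-2}(\e^{-C})$.
\item If $\calH$ is in the exponential class, then $R_{\calH}(\e)\leq \exp_{k+2}(\e^{-C})$.
\end{enumerate}
Moreover, the polynomial class and the exponential class each contain a finitely defined property $\calH$ with
$$R_{\calH}(\e)\geq \exp_{k-2}(c\,\e^{-1/k})$$
for some $c>0$ and all sufficiently small $\e>0$.
\end{theorem}

Thus the worst case in the polynomial class is exactly $\exp_{k-2}(\e^{-\Theta(1)})$. For $k=2$ this formula is the theorem of \cite{GS}, and each increase in uniformity costs one more exponential. In the exponential class our bounds do not match: we determine the worst-case height only up to an additive constant. We prove no upper bound in the tower class.

The proofs draw on the structure theory of \cite{ST} and the homogeneous partitions of \cite{CS,FPS,GSW}. Repairing a hypergraph from representatives chosen in a finer partition is the method of Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}, as used in \cite{GS}. Our Ramsey bounds adapt the Erd\H{o}s--Rado argument \cite{ER} and the good sets of Malliaris and Shelah \cite{MS}. The lower bound uses the Erd\H{o}s--Hajnal stepping-up construction \cite{EHR}, which was earlier carried out in a tame setting in \cite{CFPSS}.

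\section{Preliminaries}\label{sec:prelim}

Subsection \ref{ss:not} fixes notation and recalls what we need from \cite{ST}. Subsection \ref{ss:hom} treats homogeneous partitions, and Subsection \ref{ss:blow} counts blowups.

\subsection{Basic notation}\label{ss:not}
Let $G=(V,E)$ be a $k$-graph. For $\bar v\in V^k$, put $G(\bar v)=1$ if $\{v_1,\dots,v_k\}\in E$, and $G(\bar v)=0$ otherwise. For a $(k-1)$-set $e$, put $N(e)=\{v: e\cup\{v\}\in E\}$. We use four parameters.
\begin{itemize}
\item The \emph{VC-dimension} of $G$ is the largest size of a set shattered by the sets $N(e)$.
\item The \emph{slicewise VC-dimension} is the largest VC-dimension of a graph on $V$ with edge set $\{ab: S\cup\{a,b\}\in E\}$, where $|S|=k-2$.
\item Two vertices are \emph{twins} if exchanging them is an automorphism. The third parameter is the number of twin classes.
\item The \emph{tree dimension} is the largest depth of a complete binary tree labelled as follows. The leaves carry vertices and the other nodes carry $(k-1)$-sets. At a node labelled $e$, the leaves below the right child lie in $N(e)$ and those below the left child do not.
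\end{itemize}
A class is \emph{stable} if it has bounded tree dimension. A shattered set of size $2^d$ gives a tree of depth $d$, so stable classes have bounded VC-dimension.

For each of the four parameters and each $d$, the $k$-graphs in which the parameter is at most $d$ form a finitely defined class. For twin classes this is \cite[Lemma 7.7]{ST}. For the others, a witness to a larger value involves boundedly many vertices.

\begin{theorem}[{\cite[Sections 3, 4, 6 and 7]{ST}}]\label{thm:ST}
Let $\calH$ be a hereditary $k$-graph property.
\begin{enumerate}
\item If $\calH$ is in the constant class, then the members of $\BH$ have boundedly many twin classes.
\item $\calH$ is in the constant or polynomial class if and only if $\BH$ has bounded VC-dimension.
\item $\calH$ is outside the tower class if and only if $\BH$ has bounded slicewise VC-dimension.
\end{enumerate}
\end{theorem}

This is all that we use about weak regularity.

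\subsection{Homogeneous partitions}\label{ss:hom}
Let $\calP$ be a partition of $V$. Choose $\bar v\in V^k$ uniformly, and independently for each $i$ choose $v_i'$ uniformly from the part containing $v_i$. Put
$$\err(\calP)=\Pr[G(\bar v)\neq G(\bar v')].$$
Let $\rho_G(x,x')$ be the proportion of $\bar y\in V^{k-1}$ with $G(x,\bar y)\neq G(x',\bar y)$. This is a pseudometric. Put $\wid(\calP)=\mathbb{E}\,\rho_G(v_1,v_1')$.

Note that $\err(\calP)$ is twice the expected variance of $G(\bar v)$ given the parts of $v_1,\dots,v_k$. Likewise $\wid(\calP)$ is twice its expected variance given $v_2,\dots,v_k$ and the part of $v_1$. Hence refining $\calP$ does not increase $\err(\calP)$, and
\begin{equation}\label{eq:wid}
\wid(\calP)\leq \err(\calP)\leq k\wid(\calP).
\end{equation}
The second inequality follows by changing one coordinate at a time, since every intermediate tuple is uniform.

A partition is \emph{$\eta$-homogeneous} if all but an $\eta$-proportion of $V^k$ is covered by products of parts on which the mean of $G$ is below $\eta$ or above $1-\eta$. Such a partition has $\err(\calP)\leq 3\eta$. The theorems of Chernikov--Starchenko \cite{CS}, Fox--Pach--Suk \cite{FPS} and Gishboliner--Shapira--Wigderson \cite{GSW} on homogeneous partitions (see \cite[Theorems 3.2 and 3.5]{ST}) therefore take the following form.

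\begin{theorem}\label{thm:hom}
For every $d$ there is $C=C(k,d)$ such that the following holds for $0<\eta\leq 1/2$. A $k$-graph of VC-dimension at most $d$ has a partition $\calP$ with $\err(\calP)\leq\eta$ and $|\calP|\leq\eta^{-C}$. For slicewise VC-dimension at most $d$, the same holds with $|\calP|\leq 2^{\eta^{-C}}$.
\end{theorem}

\subsection{Blowups}\label{ss:blow}
Let $F$ have vertex set $[f]$. A tuple $(v_1,\dots,v_f)$ is a \emph{copy} of $F$ in $G$ if $i\mapsto v_i$ is an isomorphism onto an induced sub-$k$-graph. The next lemma is the counting form of a theorem of Erd\H{o}s \cite{E}.

\begin{lemma}\label{lem:box}
Suppose a proportion $\mu$ of the tuples in $V_1\times\dots\times V_f$ are copies of $F$. Choose $N$ independent uniform vertices from each $V_i$. With probability at least $\mu^{N^f}-(Nf)^2/\min_i|V_i|$, they are distinct and induce an $N$-blowup of $F$.
\end{lemma}
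\begin{proof}
Start with the indicator function of the copies. Replace one variable by $N$ independent ones, and multiply the $N$ resulting functions. By Jensen's inequality, the new mean is at least the $N$th power of the old one. After doing this for every variable, we find that all $N^f$ transversals are copies with probability at least $\mu^{N^f}$. The subtracted term bounds the probability of a repeated vertex.
\end{proof}

\section{A lower bound lemma}

In this section we prove part (1) of Theorem \ref{thm:formula}.

\begin{lemma}\label{lem:lower}
For every hereditary $k$-graph property $\calH$ and $0<\e<1$, we have $R_{\calH}(\e)^2\geq B_{\calH}(\e^{-1/k})$.
\end{lemma}
\begin{proof}
Write $B_{\calH}(\e^{-1/k})=Q+1$. We may assume $Q\geq 1$. Then some $F\notin\BH$ with $f\leq\e^{-1/k}$ vertices has a $Q$-blowup $H\in\calH$. Let $G$ be an $L$-blowup of $H$, with $L$ large. Then $G$ is a $QL$-blowup of $F$ on $n=fQL$ vertices.

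We first check that $G$ is $\e$-far from $\calH$. Suppose $G'$ is $\e$-close to $G$, so that they differ on at most $\e n^k/k!$ sets. A random transversal of the $f$ classes contains a given $k$-set with probability at most $(f/n)^k$. It therefore contains an altered set with probability at most $\e f^k/k!\leq 1/2$. So at least half of the transversals are copies of $F$ in $G'$. Fix $N$ such that $\calH$ contains no $N$-blowup of $F$. For large $L$, Lemma \ref{lem:box} finds such a blowup in $G'$, so $G'\notin\calH$.

Now let $q\leq\sqrt Q$. With probability at least $1-\binom q2/Q\geq 1/2$, no two of $q$ random vertices of $G$ come from the same vertex of $H$. The sample is then isomorphic to an induced sub-$k$-graph of $H$, and lies in $\calH$. Hence $R_{\calH}(\e)>\sqrt Q$, and so $R_{\calH}(\e)^2\geq Q+1$.
\end{proof}

\section{From blowup thresholds to removal}

In this section we finish the proof of Theorem \ref{thm:formula}. Fix a hereditary $k$-graph property $\calH$ and a finitely defined property $\calK\supseteq\BH$. Constants may depend on both. Let $B_{\calH,\calK}(m)$ be the least $Q\geq 1$ such that every $k$-graph with at most $m$ vertices and a $Q$-blowup in $\calH\cap\calK$ belongs to $\BH$. Clearly $B_{\calH,\calK}\leq B_{\calH}$.

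We begin by showing that if large samples often lie in $\calH$, then smaller ones usually lie in $\calK$ too.

\begin{lemma}\label{lem:sample}
There is an integer $C$ with the following property. Let $s\geq 2$ and $q=s^C$. Suppose $G$ has at least $q$ vertices, and a $q$-sample of $G$ lies in $\calH$ with probability greater than $1/3$. Then an $s$-sample lies in $\calH\cap\calK$ with probability at least $0.9$.
\end{lemma}
\begin{proof}
Let $p(t)$ be the probability that a $t$-sample is not in $\calH$. Splitting a $q$-sample into blocks gives $(1-p(t))^{\lfloor q/t\rfloor}>1/3$. Hence $p(t)\leq 3t/q$ for $t\leq q$.

Let $F$ be one of the finitely many $k$-graphs forbidden in $\calK$. Suppose it has $f$ vertices, and that a proportion $\mu$ of $V(G)^f$ are copies of it. Since $F\notin\BH$, there is $N$ such that $\calH$ contains no $N$-blowup of $F$. By Lemma \ref{lem:box},
$$\mu^{N^f}\leq p(Nf)+(Nf)^2/q\leq 4(Nf)^2/q.$$
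An $s$-sample contains $F$ with probability at most $s^f\mu$. If $C$ is large, the sum of these probabilities and $p(s)$ is at most $0.1$.
\end{proof}

Next we transfer partitions from a sample to the whole $k$-graph. We use Voronoi cells, following Lov\'asz and Szegedy \cite{LS}.

\begin{lemma}\label{lem:transfer}
There is $C=C(k)$ with the following property. Let $M\geq 1$, $0<\eta\leq 1/2$ and $s=\lceil C(M/\eta)^3\rceil$, and let $G$ be sufficiently large. Suppose that with probability at least $1/2$, an $s$-sample of $G$ has a partition with at most $M$ parts and $\err\leq\eta$. Then $G$ has a partition with at most $M$ parts and $\err\leq 6k\eta$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_s$ be the sampled vertices. Let $\hat\rho(i,j)$ be the proportion of $\bar l\in[s]^{k-1}$ with $G(v_i,v_{\bar l})\neq G(v_j,v_{\bar l})$. For nonempty $I\subseteq[s]$, put $c_I(x)=\min_{i\in I}\rho_G(x,v_i)$. Consider the inequalities
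\begin{align}
|\hat\rho(i,j)-\rho_G(v_i,v_j)|&\leq\eta &&(i,j\in[s]),\label{eq:a}\\
\Big|\frac1s\sum_{j=1}^s c_I(v_j)-\mathbb{E}_{x\in V(G)}\,c_I(x)\Big|&\leq\eta &&(|I|\leq M).\label{eq:b}
\end{align}
For \eqref{eq:a} condition on $v_i,v_j$, and for \eqref{eq:b} condition on $(v_i)_{i\in I}$. The empirical quantity then has mean within $\max(k^2,M)/s\leq\eta/2$ of its target. Changing one further vertex changes it by at most $k/s$. By McDiarmid's inequality, each inequality fails with probability at most $2\exp(-\eta^2s/2k^2)$. There are at most $s^2+s^M$ of them, so for large $C$ they all hold with probability at least $0.9$.

We can therefore fix a sample $H$ with distinct vertices, satisfying \eqref{eq:a} and \eqref{eq:b}, which has a partition as in the hypothesis. Here $\hat\rho(i,j)=\rho_H(v_i,v_j)$. In each part choose a vertex with least average $\rho_H$-distance to that part, and let $I$ index these vertices. By \eqref{eq:wid},
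$$\frac1s\sum_j\min_{i\in I}\hat\rho(i,j)\leq\eta.$$
It follows that $\mathbb{E}_x\,c_I(x)\leq 3\eta$. Partition $V(G)$ by assigning each vertex to a nearest $v_i$ with $i\in I$. The triangle inequality gives $\wid\leq 6\eta$, and \eqref{eq:wid} gives $\err\leq 6k\eta$.
\end{proof}

The main result of this section follows.

\begin{proposition}\label{prop:upper}
There is $C>0$ such that the following hold for all sufficiently small $\e>0$.
\begin{enumerate}
\item If $\calK$ has bounded VC-dimension, then $R_{\calH}(\e)\leq(\e^{-1}B_{\calH,\calK}(\e^{-C}))^C$.
\item If $\calK$ has bounded slicewise VC-dimension, then $R_{\calH}(\e)\leq 2^{(mB_{\calH,\calK}(m))^C}$, where $m=2^{\e^{-C}}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $M(\cdot)$ be the integer part of the bound which Theorem \ref{thm:hom} gives for members of $\calK$. Put
$$\gamma=\frac{\e}{10+k^2},\qquad m=M\Big(\frac{\gamma}{6k}\Big)+\Big\lceil\frac2\gamma\Big\rceil,\qquad Q=B_{\calH,\calK}(m),\qquad \eta=\frac1{10}\Big(\frac{\gamma}{m^2Q}\Big)^k.$$
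Put also
$$w=mM(\eta/6k),\qquad \beta=\frac{\gamma}{10m^2w}.$$
Let $s$ be the largest of $\lceil 10mQ/\beta\rceil$ and the two sample sizes which Lemma \ref{lem:transfer} requires for the errors $\gamma/6k$ and $\eta/6k$. Let $q$ be the power of $s$ from Lemma \ref{lem:sample}. Then $q\leq (M(\eta/6k)/\eta)^{O(1)}$, which has the required form in both cases. It remains to show $R_{\calH}(\e)\leq q$.

Let $G$ have $n$ vertices, with $n$ large, and suppose a $q$-sample lies in $\calH$ with probability greater than $1/3$. We show that $G$ is $\e$-close to a member of $\calH$. By Lemma \ref{lem:sample}, a sample of size at most $s$ lies in $\calH\cap\calK$ with probability at least $0.9$.

Apply Lemma \ref{lem:transfer} and split the large parts. This gives a partition $\calP$ of $V(G)$ with at most $m$ parts, each of size at most $\gamma n$, and with $\err(\calP)\leq\gamma$. Apply the lemma again and take a common refinement. This gives a refinement $\calW$ of $\calP$ with at most $w$ parts and $\err(\calW)\leq\eta$. Let $V_1,\dots,V_t$ be the parts of $\calP$ of size at least $\gamma n/m$. The other parts cover at most $\gamma n$ vertices, which we call \emph{leftover}.

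Choose $z_i\in V_i$ uniformly and independently, and let $W_i\in\calW$ be the part containing $z_i$. Let $F$ be the $k$-graph on $[t]$ induced by $z_1,\dots,z_t$. Independently take an infinite sequence of uniform vertices of $G$. For $j\in[Q]$, let $x_{i,j}$ be its $j$th term lying in $W_i$. Given the $z_i$, the $x_{i,j}$ are independent and uniform in $W_i$. Consider the following events.
\begin{enumerate}[(i)]
\item At most $10\gamma n^k$ tuples $\bar v$ lie in some $V_{i_1}\times\dots\times V_{i_k}$ with distinct indices and satisfy $G(\bar v)\neq F(i_1,\dots,i_k)$.
\item $G(x_{i_1,j_1},\dots,x_{i_k,j_k})=F(i_1,\dots,i_k)$ whenever $i_1,\dots,i_k$ are distinct.
\item $|W_i|\geq\beta n$ for every $i$.
\item All the $x_{i,j}$ occur among the first $s$ terms of the sequence.
\item The first $s$ terms are distinct and induce a member of $\calH\cap\calK$.
\end{enumerate}
The expected number of tuples counted in (i) is at most $\err(\calP)n^k$, so (i) fails with probability at most $0.1$.

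In (ii), the tuple $(z_{i_1},\dots,z_{i_k})$ is uniform on a set of density at least $(\gamma/m)^k$. So each equality fails with probability at most $\eta(m/\gamma)^k$. There are at most $(mQ)^k$ equalities, so (ii) fails with probability at most $0.1$.

We have $|W_i|<|V_i|/(10mw)$ with probability at most $1/(10m)$, so (iii) fails with probability at most $0.1$. Given the $z_i$ satisfying (iii), the expected time needed to collect all the $x_{i,j}$ is at most $mQ/\beta$. So (iv) then fails with probability at most $0.1$. Finally, (v) fails with probability at most $0.2$ for large $n$.

Fix an outcome in which all five events hold. The $x_{i,j}$ induce a $Q$-blowup of $F$ in $\calH\cap\calK$. By the choice of $Q$, we have $F\in\BH$, so $\calH$ contains an $n$-blowup of $F$. Add the leftover vertices to $V_1$. By deleting vertices from this blowup, we obtain $G'\in\calH$ on $V(G)$ whose edges between distinct sets $V_i$ are those prescribed by $F$.

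A tuple on which $G$ and $G'$ differ is counted in (i), or contains a leftover vertex, or has two entries in one part of $\calP$. There are at most $(10+k+\binom k2)\gamma n^k\leq\e n^k$ such tuples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula} and Corollary \ref{cor:easy}]
Part (1) is Lemma \ref{lem:lower}. For parts (2) and (3), Theorem \ref{thm:ST} lets us take $\calK$ to be the class of $k$-graphs of VC-dimension, respectively slicewise VC-dimension, at most some $d$. Now apply Proposition \ref{prop:upper} and $B_{\calH,\calK}\leq B_{\calH}$. The corollary follows from parts (1) and (2).
\end{proof}

\section{Blowup thresholds of finitely defined properties}

In this section we bound blowup thresholds by a Ramsey argument. The aim is to shrink the classes of a blowup until each consists of twins. The direct argument costs $k$ exponentials in the number of classes. We show that bounded VC-dimension saves two of them.

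Fix a $k$-graph $H=(V,E)$. The \emph{type} of a vertex $x\notin A$ over a set $A$ is the set of $e\in\binom A{k-1}$ with $e\cup\{x\}\in E$.

\begin{definition}
Let $P,U_1,\dots,U_m\subseteq V$ be pairwise disjoint. The \emph{shape} of a set $T\subseteq\bigcup_iU_i$ is the vector $(|T\cap U_i|)_{i\leq m}$, and the \emph{size} of this shape is $|T|$. We only consider sizes at most $k$.

A shape is \emph{settled over $P$} if any two sets $T,T'$ of that shape satisfy
$$T\cup A\in E\iff T'\cup A\in E\qquad\text{for all }A\in\binom P{k-|T|}.$$
A shape is \emph{mixed} if it has at least two nonzero coordinates. The \emph{reduction} of a nonzero shape is obtained by subtracting $1$ from its last nonzero coordinate.
\end{definition}

The zero shape is always settled. A settled shape stays settled when $P$ or the $U_i$ are shrunk.

\begin{lemma}\label{lem:reduce}
For every $d$ there is $C=C(k,d)$ with the following property. Let $P,S_1,\dots,S_m$ be pairwise disjoint, let $N\geq 1$, and put $u=|P|+mN+1$. Assume one of the following.
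\begin{enumerate}[(a)]
\item Every $S_i$ has size at least $2^{u^k}$.
\item $H$ has tree dimension at most $d$, and every $S_i$ has size at least $u^C$.
\item $H$ has VC-dimension at most $d$, and every $S_i$ has size at least $u^C$.
\end{enumerate}
Then there are $N$-element sets $S_i'\subseteq S_i$ and vertices $z_i\in S_i\setminus S_i'$ such that, with $P'=P\cup\{z_1,\dots,z_m\}$, the following holds for all $U_i\subseteq S_i'$. A nonzero shape $\sigma$ is settled over $P$ whenever its reduction is settled over $P'$. In case (c) this is claimed only when the last nonzero coordinate of $\sigma$ is $1$.
\end{lemma}
\begin{proof}
We choose $S_1',\dots,S_m'$ in turn, and order their elements as they are chosen. In cases (a) and (b) we arrange that each $x\in S_i'$ has the same type as $z_i$ over $P$ together with all earlier elements. In case (c) we arrange that it has the same type as $z_i$ over $P\cup S_1'\cup\dots\cup S_{i-1}'$.

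This suffices. Let $T$ have shape $\sigma$ and last element $x\in S_i'$. For $A\in\binom P{k-|T|}$ we get
$$T\cup A\in E\iff (T\setminus\{x\})\cup(A\cup\{z_i\})\in E.$$
The index $i$ depends only on $\sigma$, and the shape of $T\setminus\{x\}$ is the reduction of $\sigma$.

It remains to make the choices. All types below are taken over sets of fewer than $u$ vertices.

(a) There are at most $\tau=2^{(u-1)^{k-1}}$ types over such a set. Start with $S_i$ as the set of candidates, and repeat the following $N$ times. Keep only the candidates of the most common type over $P$ and the elements chosen so far, and then move one candidate to $S_i'$. Each round leaves at least a $1/(2\tau)$-proportion of the candidates, and $|S_i|\geq(2\tau)^N$. Let $z_i$ be any candidate left at the end.

(b) Put $\theta=1/(2u^{k-1})$. Say that a $(k-1)$-set $e$ \emph{splits} $W$ if $W\cap N(e)$ and $W\setminus N(e)$ both have size at least $\theta|W|$. Split $S_i$ repeatedly. There is no tree of depth $d+1$, so we reach a set $W\subseteq S_i$ of size at least $\theta^d|S_i|$ which no $e$ splits. For large $C$ we have $|W|\geq 2N+2$.

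Each $N(e)$ now has a majority side in $W$. Given a set $A$ of fewer than $u$ vertices, at least half of $W$ lies on the majority side for every $e\in\binom A{k-1}$. Choose $N+1$ distinct vertices of $W$ in turn, each with this property for the set $A$ consisting of $P$ and the elements already chosen. Let $z_i$ be the last one, and let $S_i'$ consist of the others.

(c) The dual of a set system of VC-dimension at most $d$ has VC-dimension less than $2^{d+1}$. By the Sauer--Shelah lemma, there are at most $u^{(k-1)2^{d+1}}$ types over a set of fewer than $u$ vertices. For large $C$, some $N+1$ vertices of $S_i$ therefore have the same type over $P\cup S_1'\cup\dots\cup S_{i-1}'$.
\end{proof}

\begin{proposition}\label{prop:ramsey}
For all $d,h$ there is $C=C(k,d,h)$ with the following property. Let $m\geq 2$, and let at most $m$ pairwise disjoint sets $S_i\subseteq V$ be given, each of size $Q$. Assume one of the following.
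\begin{enumerate}
\item $H$ has at most $d$ twin classes, or tree dimension at most $d$, and $Q\geq m^C$.
\item $H$ has VC-dimension at most $d$, and $Q\geq\exp_{k-2}(m^C)$.
\item $Q\geq\exp_k(m^C)$.
\end{enumerate}
Then there are $h$-element sets $U_i\subseteq S_i$ for which every shape of size $k$ is settled over $\emptyset$.
\end{proposition}
\begin{proof}
If there are at most $d$ twin classes, choose each $U_i$ inside one of them.

For bounded tree dimension, and for (3), apply Lemma \ref{lem:reduce}(b), respectively (a), $k$ times. Start with $P=\emptyset$, and use the output of each application as the input of the next. The $k$th reduction of a shape of size $k$ is zero, so all such shapes become settled. The sets $P$ have size at most $km$. Each application of (b) raises the required size to a constant power, and each application of (a) adds one exponential.

For (2) we prove the following statement by induction on $2\leq r\leq k$.
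\begin{quote}
Let $P$ be disjoint from the $S_i$, let $N\geq 1$, and put $u=|P|+m+N$. If every $S_i$ has size at least $\exp_{r-2}(u^{C_r})$, where $C_r=C_r(k,d)$, then there are $N$-element sets $U_i\subseteq S_i$ for which all shapes of size less than $r$, and all mixed shapes of size $r$, are settled over $P$.
\end{quote}

Let $r=2$. Apply Lemma \ref{lem:reduce}(c) to obtain $P'$, and apply it again to the resulting sets and $P'$. The second application settles the shapes of size $1$ over $P'$. A mixed shape of size $2$ has last nonzero coordinate $1$, so the first application settles it over $P$. Sets of polynomial size suffice.

Let $r\geq 3$. Apply Lemma \ref{lem:reduce}(c) to obtain $P'$. Then apply Lemma \ref{lem:reduce}(a) to the resulting sets and $P'$, obtaining $P''$. Finally apply the induction hypothesis over $P''$. The last step needs sets of size $\exp_{r-3}(u^{O(1)})$. The middle step adds one exponential, and the first step raises the size to a constant power. So sets of size $\exp_{r-2}(u^{O(1)})$ suffice.

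All shapes of size at most $r-2$, and all mixed shapes of size $r-1$, are now settled over $P''$. By the middle step, all shapes of size at most $r-1$ are settled over $P'$. So are the shapes of size $r$ whose reduction is mixed. Any other mixed shape of size $r$ has last nonzero coordinate $1$, and its reduction has size $r-1$. By the first step, it is settled over $P$. This completes the induction.

Take $r=k$ and $P=\emptyset$. Choose $N$, depending only on $k$ and $h$, so that every $k$-graph on $N$ vertices contains a complete or empty sub-$k$-graph on $h$ vertices. Passing to such a subset of each $U_i$ settles the shapes of size $k$ which are not mixed.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $\calH$ be finitely defined, and let $\calK\supseteq\BH$ be finitely defined. There is $C$ such that for all $m\geq 2$ we have $B_{\calH,\calK}(m)\leq\exp_k(m^C)$. If $\calK$ has bounded VC-dimension, the bound improves to $\exp_{k-2}(m^C)$. If $\calK$ is stable or has boundedly many twin classes, it improves to $m^C$.
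\end{corollary}
\begin{proof}
Choose $h\geq k$ so that the $k$-graphs forbidden in $\calH$ have at most $h$ vertices. Suppose $F$ has at most $m$ vertices and has a $Q$-blowup $H\in\calH\cap\calK$, with $Q$ as in Proposition \ref{prop:ramsey}. Apply that proposition to the classes of $H$.

For any $N$, define an $N$-blowup of $F$ by making a $k$-set an edge when the sets of the same shape in $\bigcup_iU_i$ are edges. Any $h$ or fewer of its vertices induce a $k$-graph isomorphic to an induced sub-$k$-graph of $H$. So this blowup lies in $\calH$, and $F\in\BH$.
\end{proof}

\section{Sharpness}

In this section we construct the examples for Theorem \ref{thm:main}. Subsection \ref{ss:col} gives a coloring with no small monochromatic clique and with simple one-variable sections. Subsection \ref{ss:ex} encodes it in a single $k$-graph. Subsection \ref{ss:proof} assembles the proof.

\subsection{A piecewise monotone coloring}\label{ss:col}
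Fix an integer $a\geq 2$, and put $A_t=\{0,1,\dots,\exp_{t-1}(a)-1\}$. For distinct $x,y\in A_{t+1}$, let $\delta(x,y)\in A_t$ be the most significant binary position in which they differ. For $x<y<z$ we have
\begin{equation}\label{eq:delta}
\delta(x,y)\neq\delta(y,z)\qquad\text{and}\qquad\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.
\end{equation}
Put $p_1=1$ and $p_{t+1}=4^tp_t$. Below, \emph{monotone} means non-decreasing or non-increasing.

\begin{lemma}\label{lem:col}
For every $t\geq 1$ there is a coloring $\chi_t:\binom{A_t}t\to[p_ta]$ with the following properties.
\begin{enumerate}[(i)]
\item No set of $t+1$ elements is monochromatic.
\item For every $J\in\binom{A_t}{t-1}$, the set $A_t\setminus J$ is a union of at most $p_t$ intervals on each of which $x\mapsto\chi_t(J\cup\{x\})$ is monotone.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\chi_1(\{x\})=x+1$. Suppose $\chi_t$ is defined, and let $x_1<\dots<x_{t+1}$ lie in $A_{t+1}$. Put $\delta_i=\delta(x_i,x_{i+1})$, and let $\pi\in\{+,-\}^{t-1}$ list the signs of the differences $\delta_{i+1}-\delta_i$. If these signs all agree, put $c=\chi_t(\{\delta_1,\dots,\delta_t\})$. Otherwise put $c=1$. Let $\chi_{t+1}(\{x_1,\dots,x_{t+1}\})$ be the position of $(\pi,c)$ in the lexicographic order on $\{+,-\}^{t-1}\times[p_ta]$.

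For (i), suppose $x_1<\dots<x_{t+2}$ is monochromatic, and define $\delta_1,\dots,\delta_{t+1}$ as above. The subsets omitting $x_1$ and omitting $x_{t+2}$ have the same $\pi$. Hence $\delta_1,\dots,\delta_{t+1}$ is strictly monotone. Omitting $x_1$ deletes $\delta_1$, and omitting $x_{t+2}$ deletes $\delta_{t+1}$. By \eqref{eq:delta}, omitting any other $x_j$ deletes the smaller of $\delta_{j-1}$ and $\delta_j$. Each $\delta_i$ is deleted by some omission. So $\{\delta_1,\dots,\delta_{t+1}\}$ is monochromatic for $\chi_t$, a contradiction.

For (ii), let $J\subseteq A_{t+1}$ have size $t$, and consider the sequence $(\delta_i)$ of $J\cup\{x\}$. When $x$ ranges below all of $J$, or above all of $J$, only one $\delta_i$ depends on $x$, and it does so monotonically.

Suppose $x$ ranges between consecutive elements $b<b'$ of $J$. Then $\delta(b,x)$ is non-decreasing and $\delta(x,b')$ is non-increasing. Exactly one of them equals $\delta(b,b')$. So this range consists of at most two intervals, on each of which one of the two is constant.

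Altogether we have at most $2t$ intervals. On each, one $\delta_i$ is a monotone function $\phi(x)$ and the other $t-1$ are constant. Cut each into at most $2t-1$ intervals according to how $\phi(x)$ compares with those constants. On each new interval $\pi$ is constant. Either $c=1$ throughout it, or $c=\chi_t(J'\cup\{\phi(x)\})$ for a fixed set $J'$. In the second case, induction cuts it into at most $p_t$ intervals on which $c$ is monotone. The total is at most $2t(2t-1)p_t\leq p_{t+1}$.
\end{proof}

\subsection{The examples}\label{ss:ex}
We first describe the forbidden configurations. Put $g=2k+2$. Let $K$ be a clique with $g$ vertices in some $k$-graph. The \emph{label} of a vertex $v\notin K$ is the number of $(k-1)$-subsets of $K$ which form an edge with $v$. Two vertices are \emph{linked} if both have labels in $\{0,2,3\}$ and they form an edge with some $(k-2)$-subset of $K$.

\begin{definition}
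A \emph{defect} is a clique $K$ with $g$ vertices, together with one of the following.
\begin{enumerate}[(D1)]
\item A vertex of label $2$ and $k-1$ vertices of label $1$ which form an edge.
\item A vertex of label $3$ and $k-1$ vertices of label $1$ which do not form an edge.
\item Linked vertices $y,y'$ and a set $T$ of $k$ vertices of label $1$, such that every $(k-1)$-subset of $T$ forms an edge with $y'$ and not with $y$.
\end{enumerate}
\end{definition}

A defect involves at most $g+k+2$ vertices, and whether they form one depends only on the sub-$k$-graph they induce. Put $d=2(g+2+p_{k-1})$. Let $\calH_1$ be the class of $k$-graphs with no defect and VC-dimension at most $d$. Let $\calH_2$ be the class of $k$-graphs with no defect and slicewise VC-dimension at most $d$. Both are finitely defined.

Given $a\geq 2$, put
$$\chi=\chi_{k-1},\qquad \ell=p_{k-1}a,\qquad Q=\exp_{k-2}(a).$$
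We define a $k$-graph $H_a$ with vertex classes $X,Y_0,\dots,Y_\ell,Z_1,\dots,Z_g$, each of size $Q$, where $X=A_{k-1}$. Write $Y=\bigcup_jY_j$ and $Z=\bigcup_iZ_i$. For $I\subseteq[g]$, an \emph{$I$-set} consists of one vertex from each $Z_i$ with $i\in I$. Fix three distinct $(k-1)$-subsets $I_1,I_2,I_3$ of $[k]$. The edges of $H_a$ are the following sets.
\begin{enumerate}[(E1)]
\item Any $I$-set with $|I|=k$.
\item A vertex of $X$ with an $I_1$-set; a vertex of $Y_0$ with an $I_1$- or $I_2$-set; a vertex of $Y_\ell$ with an $I_1$-, $I_2$- or $I_3$-set.
\item A $[k-2]$-set with a vertex of $Y_{j-1}$ and a vertex of $Y_j$, for $1\leq j\leq\ell$.
\item A set $T\in\binom X{k-1}$ with a vertex of $Y_j$, whenever $\chi(T)\leq j$.
\end{enumerate}
Let $F_a$ be the $k$-graph induced by one vertex from each class. It has $g+\ell+2$ vertices. Since $k\geq 3$, every edge of type (E4) has two vertices in $X$. The other edges depend only on the classes. So $H_a$ is a $Q$-blowup of $F_a$.

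\begin{lemma}\label{lem:in}
$H_a\in\calH_1\cap\calH_2$.
\end{lemma}
\begin{proof}
Order the vertices class by class, using the natural order on $X$. Consider any set $N(e)$. Its intersection with $Z$ is a union of classes. Its intersection with $Y$ is a final segment or a union of at most two classes. By Lemma \ref{lem:col}(ii), its intersection with $X$ is a union of at most $p_{k-1}$ intervals. So $N(e)$ is a union of at most $d/2$ intervals. The same is true of every neighborhood in a slice, since this is empty or of the form $N(e)$. Such sets cannot pick out the odd-numbered points among $d+1$ points. Hence both dimensions are at most $d$.

Let $K$ be a clique with $g$ vertices. No edge has two vertices in one $Z_i$, or $k$ vertices in $X$, or three vertices in $Y$. No edge meets both $X\cup Y$ and a class $Z_i$ with $i>k$. So if $K$ met $X\cup Y$, it would have at most $k+(k-1)+2<g$ vertices. Hence $K$ is a $[g]$-set.

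The labels are therefore $1$ on $X$, $2$ on $Y_0$, $3$ on $Y_\ell$, and $0$ on the rest of $Y$. On $Z\setminus K$ they equal $\binom{g-1}{k-1}>3$. Linked vertices lie in consecutive classes $Y_{j-1},Y_j$. Since $1\leq\chi\leq\ell$, neither (D1) nor (D2) occurs. In (D3), every $(k-1)$-subset of $T$ would have the same color $j$, contradicting Lemma \ref{lem:col}(i).
\end{proof}

\begin{lemma}\label{lem:out}
If $N$ is sufficiently large, every $N$-blowup of $F_a$ has a defect.
\end{lemma}
\begin{proof}
In such a blowup, let $K$ consist of one vertex from each class corresponding to a $Z_i$. Choose a vertex $y_j$ from the class corresponding to $Y_j$, and let $X'$ be the class corresponding to $X$. The clique $K$, the labels and the links of these vertices are decided by $k$-sets meeting $k$ different classes, so they are as in $F_a$. Thus all vertices of $X'$ have label $1$, the vertices $y_0$ and $y_\ell$ have labels $2$ and $3$, and $y_{j-1}$ is linked to $y_j$ for each $j$.

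Suppose neither (D1) nor (D2) occurs. Then for every $T\in\binom{X'}{k-1}$ there is a least $j$ such that $T\cup\{y_j\}$ is an edge, and $j\geq 1$. Color $T$ by $j$. For large $N$, Ramsey's theorem gives a monochromatic $k$-subset of $X'$, say of color $j$. Together with $y_{j-1}$ and $y_j$, it satisfies (D3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}
We first prove the upper bounds. By Theorem \ref{thm:ST} and the remarks before it, we can choose a finitely defined $\calK\supseteq\BH$ as follows.
\begin{itemize}
\item In the constant class, $\calK$ has bounded VC-dimension and boundedly many twin classes.
\item If $\BH$ is stable, $\calK$ is stable, and hence has bounded VC-dimension.
\item In the polynomial class, $\calK$ has bounded VC-dimension.
\item In the exponential class, $\calK$ has bounded slicewise VC-dimension.
\end{itemize}
Parts (1) and (2) follow from Proposition \ref{prop:upper}(1) and Corollary \ref{cor:threshold}. For part (3), take $m=2^{\e^{-O(1)}}$. Corollary \ref{cor:threshold} gives $B_{\calH,\calK}(m)\leq\exp_{k+1}(\e^{-O(1)})$, and Proposition \ref{prop:upper}(2) adds one more exponential.

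Now let $\calH$ be $\calH_1$ or $\calH_2$. Lemmas \ref{lem:in} and \ref{lem:out} show that
$$B_{\calH}(p_{k-1}a+g+2)>\exp_{k-2}(a)\qquad\text{for every }a\geq 2.$$
Take $a=\lfloor(\e^{-1/k}-g-2)/p_{k-1}\rfloor$. For small $\e$, Lemma \ref{lem:lower} gives
$$R_{\calH}(\e)\geq\exp_{k-2}(a)^{1/2}\geq\exp_{k-2}(a/2)\geq\exp_{k-2}(c\,\e^{-1/k}).$$

It remains to locate the two examples. The property $\calH_1$ has bounded VC-dimension, and by part (1) it is not in the constant class. By Theorem \ref{thm:ST}, it is in the polynomial class.

The property $\calH_2$ has bounded slicewise VC-dimension, so it is outside the tower class. For any $n$, consider the $k$-partite $k$-graph with vertices $v_i^1,\dots,v_i^{k-1}$ for $i\in[n]$ and $w_S$ for $S\subseteq[n]$, whose edges are the sets $\{v_i^1,\dots,v_i^{k-1},w_S\}$ with $i\in S$. Its VC-dimension is at least $\lfloor\log_2n\rfloor$. Blow it up, adding no optional edges. The result is $k$-partite, so it has no defect. Each of its slices is a disjoint union of complete bipartite graphs and isolated vertices, so its slicewise VC-dimension is at most $1$. Hence ${\bf B}_{\calH_2}$ has unbounded VC-dimension. By Theorem \ref{thm:ST}, $\calH_2$ is in the exponential class. \qed

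\end{document}
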